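\documentclass[12pt,a4paper]{article}
\usepackage{amscd,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\def\Br{\mathrm{Br}}
\def\CH{\mathrm{CH}}
\def\Pic{\mathrm{Pic}}
\def\Hom{\mathrm{Hom}}
\def\Coker{\mathrm{Coker}}
\def\Spec{\mathrm{Spec}\,}
\def\inv{\mathrm{inv}}
\def\ev{\mathrm{ev}}
\def\tr{\mathrm{tr}}
\def\cl{\mathrm{cl}}
\def\Div{\mathrm{div}}
\def\tors{\mathrm{tors}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\qzl{\Q_l/\Z_l}
\def\cX{{\mathscr X}}
\def\cD{{\mathscr D}}
\def\cU{{\mathscr U}}
\def\cF{{\mathscr F}}
\def\cG{{\mathscr G}}
\def\cO{{\mathscr O}}
\def\lra{\longrightarrow}
\def\ot{\otimes}

\begin{document}
\title{Open surfaces over $p$-adic fields and the right kernel
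of the Brauer--Manin pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In \cite{KR} Krishna and Rathore conjectured a description of the group
$\Br(U)^\perp$ of Brauer classes which vanish at all closed points of an open
surface $U$ over a local field. Let $K$ be a finite extension of $\Q_p$, let $X$ be
a smooth projective surface over $K$ with a regular proper model $\cX$, and let
$U=X-D$ be the complement of a curve. Choose a dense smooth open subset
$D^\circ\subset D$. Let $H^1(D^\circ)^\perp$ be the group of classes in
$H^1(D^\circ,\Q/\Z)$ which vanish at all closed points and are killed by the Gysin
map (\S \ref{ressect}). According to \cite{KR} Conjecture 1.16 there should be
an exact sequence
\begin{equation}\label{conj}
0\lra \Br(\cX)\{p'\}\lra \Br(U)^\perp\{p'\}\lra H^1(D^\circ)^\perp\{p'\}\lra 0,
\end{equation}
where $\{p'\}$ denotes the prime-to-$p$ torsion. We show that the conjecture is
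false over every $p$-adic field with $p$ odd:

\begin{thm}[Theorem \ref{example}]\label{intro1}
Let $E$ be a Tate elliptic curve over $K$, $Q$ the smooth conic without
$K$-rational points, and $c\in Q$ a closed point of degree $2$.
Put $X=E\times Q$, $D=E\times\{c\}$ and $U=X-D$. Then $\Br(U)^\perp=0$, while
$H^1(D)^\perp$ contains an element of order $2$.
\end{thm}

We also find the missing term of \eqref{conj}. Let $N(X)$ be the group of
characters of $\CH_0(X)$ of finite order, modulo those given by $\Br(X)$.

\begin{thm}[Theorems \ref{defect} and \ref{duality}]\label{intro2}
For every $X$ and $U$ there is an exact sequence
$$
0\lra \Br(\cX)\lra \Br(U)^\perp\lra H^1(D^\circ)^\perp
\overset{\theta}{\lra} N(X).
$$
Suppose that $\cX$ is projective and that its reduced special fiber is a simple normal
crossing divisor whose components satisfy the Tate conjecture. If $U$ is small enough,
then every character of $\CH_0(X)$ of finite order prime to $p$ is the evaluation of
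a class in $\Br(U)$, and $\theta$ is surjective on prime-to-$p$ torsion.
\end{thm}

For such $X$, therefore, the conjecture holds for all $U$ exactly when the
Brauer--Manin pairing of $X$ is nondegenerate on the \emph{left} away from $p$
(Corollary \ref{criterion}). When the closure of $D$ is transversal to the special
fiber, we also compute $\Br(U)^\perp\{p'\}/\Br(\cX)\{p'\}$ from the special fiber
alone, without the Tate conjecture (Theorem \ref{explicit}). We do not treat the
surjectivity of $\theta$ on $p$-primary torsion.

Here is what was known. For a projective curve the Brauer--Manin pairing is
nondegenerate on both sides by Lichtenbaum \cite{L}. Scheiderer and van Hamel
\cite{SvH} extended this to open curves, and Yamazaki \cite{Y} studied the pairing for
open varieties. For projective $X$ the right kernel is $\Br(\cX)$, by
Colliot-Th\'el\`ene and Saito \cite{CTS} away from $p$ and by Saito and Sato
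\cite{SS2} in general. On the left Lichtenbaum's theorem breaks down: Parimala and
Suresh \cite{PS} found conic fibrations with $N(X)\ne0$. Esnault and Wittenberg
\cite{EW} proved $N(X)\{p'\}=0$ assuming the Tate conjecture for the components of
the special fiber and potentially good reduction of the Albanese variety. Krishna
and Rathore proved \eqref{conj} under essentially the same assumptions
(\cite{KR} Theorem 1.17). Theorem \ref{intro2} says that the assumption on the
Albanese variety can be dropped once Brauer classes are allowed to ramify.

The proof runs as follows. A class in $\Br(U)$ whose residue vanishes at all closed
points still respects rational equivalence on $X$. This defines $\theta$.
Conversely, by the theorem of Saito and Sato \cite{SS1} on $1$-cycles, the
obstruction to representing a character by $\Br(X)$ lies in $H^3(\cX,\qzl(1))$. By
the Tate conjecture it vanishes on each component of the special fiber. These two
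results are used in the same way in \cite{EW}. What remains of the obstruction comes
from the double curves. A hypersurface section has a nodal special fiber with nodes
on every double curve, and we cancel the obstruction by a covering of this section
obtained by gluing trivial coverings at the nodes. Coverings of this kind go back to
Saito's class field theory of curves over local fields \cite{S}.

\medskip

In \S \ref{presect} we fix notation and recall the results we need. The general
theorems are proved in \S \ref{gensect}. The counterexample is constructed in
\S \ref{exsect}, which can be read independently of \S \ref{gensect}.

\section{Preliminaries}\label{presect}
Throughout, $K$ is a finite extension of $\Q_p$ with ring of integers $R$,
$l$ is a prime different from $p$, and $\Lambda=\qzl(1)$. Cohomology is \'etale
cohomology. For an abelian group $M$ we write $M[l^\infty]$ for its $l$-primary
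torsion, and $M^*$ for the group of homomorphisms $M\to\Q/\Z$ of finite order.
The surface $X$ is smooth, projective and geometrically connected over $K$.

\subsection{Brauer--Manin pairing}
Let $V$ be a smooth variety over $K$. A class $\alpha\in\Br(V)$ defines a map on the
group of $0$-cycles,
$$
\ev_\alpha:Z_0(V)\lra\Q/\Z,\quad x\longmapsto \inv_{K(x)}\alpha(x).
$$
We put $\Br(V)^\perp=\{\alpha~|~\ev_\alpha=0\}$. For a morphism $f:V'\to V$ one has
$\ev_{f^*\alpha}=\ev_\alpha\circ f_*$. If $V$ is projective, then $\ev_\alpha$ factors
through $\CH_0(V)$. We define
$$
N(X)=\Coker(\ev:\Br(X)\lra \CH_0(X)^*).
$$
We shall use Lichtenbaum's theorem that $\Br(C)^\perp=0$ for a smooth projective curve
$C$ over a $p$-adic field \cite{L}. We shall also use the theorem of Saito and Sato
that $\Br(X)^\perp=\Br(\cX)$ for a regular proper flat model $\cX$ of $X$ over $R$
\cite{SS2}.

\subsection{Residues and split characters}\label{ressect}
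Let $D\subset X$ be a reduced curve, $U=X-D$, and $D^\circ\subset D$ a dense smooth
open subset. Put $\Sigma=D-D^\circ$ and $X^\circ=X-\Sigma$. Since
$\Br(X^\circ)=\Br(X)$, purity gives an exact sequence
\begin{equation}\label{loc}
0\lra\Br(X)\lra\Br(U)\overset{\partial}{\lra}H^1(D^\circ,\Q/\Z)
\overset{\iota_*}{\lra}H^3(X^\circ,\Q/\Z(1)).
\end{equation}
We call a class in $H^1(S,\Q/\Z)$ \emph{split} if it vanishes at every closed point of
the scheme $S$. We put
$$
H^1(D^\circ)^\perp=\{\psi\in H^1(D^\circ,\Q/\Z)~|~\psi\text{ is split and }
\iota_*\psi=0\}.
$$

\begin{lem}\label{curve}
Let $C$ be a smooth projective connected curve over a $p$-adic field $L$, and
$C^\circ\subset C$ a dense open subset.
\begin{enumerate}
\item[(1)] Let $\alpha\in\Br(C^\circ)$ and $x\in C(L)$. If $\alpha(y)$ is constant for
$y\in C^\circ(L)$ close to $x$, then the residue of $\alpha$ at $x$ is zero.
\item[(2)] A split class $\psi\in H^1(C^\circ,\Z/n)$ extends to a split class on $C$.
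\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $t$ be a local parameter at $x$ and $\rho\in H^1(L,\Q/\Z)$ the residue. Over
the fraction field of $\cO^h_{C,x}$ we have $\alpha=\alpha_1\pm(\rho,t)$ with
$\alpha_1\in\Br(L)$. This equality holds on a dense open subset of an \'etale
neighborhood of $x$ with residue field $L$. By the inverse function theorem,
$\alpha(y)=\alpha_1\pm(\rho,t(y))$ for all $y\ne x$ in $C(L)$ close to $x$, and $t(y)$
takes every sufficiently small nonzero value. Every $a\in L^\times$ is a quotient of
two such values, so $(\rho,a)=0$. Hence $\rho=0$ by local class field theory.

(2) Let $x\in C-C^\circ$. To see that $\psi$ is unramified at $x$, we may enlarge $L$
so that $x$ is rational and $\mu_n\subset L$. Over the fraction field of
$\cO^h_{C,x}$ the class $\psi$ is then the Kummer class of $bt^j$ with
$b\in L^\times$. As in (1), $ba^j$ is an $n$-th power for all small $a\ne0$, so $n$
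divides $j$. Thus $\psi$ extends to $C$. Its value at $x$ equals its value at the
nearby $L(x)$-valued points, which is zero.
\end{proof}

\begin{rem}\label{compare}
In \cite{KR} the two groups are defined by means of idele class groups. The
definitions agree with ours. The pairing of $\Br(U)$ with the class group $C_0(U)$
factors through the Suslin homology of $U$, which is generated by closed points
(\cite{KR} \S 1.5). By Lemma \ref{curve} (2), a split class on $D^\circ$ is also
trivial over the local fields at the boundary. So the split classes are exactly those
which annihilate the image of the reciprocity map of $D^\circ$.
\end{rem}

\subsection{$1$-cycles on a regular model}\label{modelsect}
Let $\cX$ be a regular projective flat model of $X$ whose reduced special fiber
$Y=Y_1\cup\cdots\cup Y_r$ is a simple normal crossing divisor. Let $n$ be a power of $l$.

Let $g:Z\to\cX$ be the normalization of an integral closed subscheme of codimension
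$2$. There is a trace isomorphism
$$
\tr_Z:H^3_{g^{-1}(Y)}(Z,\mu_n)\overset{\sim}{\lra}\tfrac1n\Z/\Z.
$$
If $Z$ is a curve over the residue field, this is the trace of Poincar\'e duality.
Otherwise $Z=\Spec\cO_L$ for a finite extension $L/K$. In that case the composite of
$\tr_Z$ with the boundary map from $H^2(L,\mu_n)$ is $\inv_L$.

\begin{prop}\label{ss}
Every homomorphism $\CH^2(\cX)\to\frac1n\Z/\Z$ has the form
$[Z]\mapsto\tr_Z(g^*\gamma)$ for some $\gamma\in H^3_Y(\cX,\mu_n)$.
\end{prop}
\begin{proof}
By the main theorem of \cite{SS1}, the cycle map
$\CH^2(\cX)/n\to H^4(\cX,\mu_n^{\ot2})$ is bijective. By duality and absolute purity
\cite{F}, the cup product
$$
H^4(\cX,\mu_n^{\ot2})\times H^3_Y(\cX,\mu_n)\lra H^7_Y(\cX,\mu_n^{\ot3})
\cong\tfrac1n\Z/\Z
$$
is a perfect pairing of finite groups (cf. \cite{SS1}, \cite{EW}). By the projection
formula its value on $(\cl(Z),\gamma)$ is $\tr_Z(g^*\gamma)$.
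\end{proof}

The restriction $\CH^2(\cX)\to\CH_0(X)$ is surjective, so the groups $\CH_0(X)/n$ are
finite. Hence $N(X)[l^\infty]$ is the Pontryagin dual of the kernel of
\begin{equation}\label{left}
\varprojlim_m\CH_0(X)/l^m\lra\Hom(\Br(X)[l^\infty],\qzl).
\end{equation}

\section{Brauer classes with split residues}\label{gensect}
\subsection{The missing term}
We keep the notation of \S \ref{ressect}. The map $Z_0(U)\to\CH_0(X)$ is surjective by
the moving lemma. Let $B(U)\subset\Br(U)$ be the subgroup of classes $\alpha$ such
that $\ev_\alpha$ factors through $\CH_0(X)$.

\begin{thm}\label{defect}
Let $\cX$ be any regular proper flat model of $X$. There is an exact sequence
$$
0\lra\Br(\cX)\lra\Br(U)^\perp\overset{\partial}{\lra}H^1(D^\circ)^\perp
\overset{\theta}{\lra}N(X),
$$
and the image of $\theta$ is the image of $\ev:B(U)\to N(X)$.
\end{thm}

The essential point is the following lemma.

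\begin{lem}\label{split}
A class $\alpha\in\Br(U)$ belongs to $B(U)$ if and only if $\partial\alpha$ is split.
\end{lem}
\begin{proof}
Suppose $\alpha\in B(U)$, and let $n$ be its order. Let $x\in D^\circ$ be a closed
point and $L=K(x)$. We view $x$ as a rational point of $X_L$. By Bertini's theorem
there is a smooth projective geometrically connected curve $C\subset X_L$ which meets
$D_L$ transversally at $x$. The residue of $\alpha|_C$ at $x$ is
$(\partial\alpha)(x)$. Let $J$ be the Jacobian of $C$. The subgroup $nJ(L)$ is open in
$J(L)=\Pic^0(C)$ (Mattuck \cite{M}). Thus all $y\in C(L)$ close to $x$ have the same
class in $\Pic(C)/n$, and hence the same image in $\CH_0(X)/n$. It follows that
$\inv_L\alpha(y)$ is constant for $y\ne x$ close to $x$. By Lemma \ref{curve} (1) we
get $(\partial\alpha)(x)=0$.

Conversely, suppose that $\partial\alpha$ is split. Let $x\in D^\circ$ be a closed
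point, $A=\cO^h_{X,x}$, and $t\in A$ an equation of $D$. There is an exact sequence
$$
0\lra\Br(A)\lra\Br(A[1/t])\lra H^1(A/t,\Q/\Z)=H^1(K(x),\Q/\Z).
$$
So the pull-back of $\alpha$ to $A[1/t]$ comes from a unique class in
$\Br(A)=\Br(K(x))$, which we call $\alpha(x)$. This extends $\ev_\alpha$ to
$Z_0(X^\circ)$.

Let $C\subset X$ be an integral closed curve which avoids $\Sigma$ and is not a
component of $D$. Let $f:\tilde C\to X^\circ$ be its normalization. For a closed point
$y\in\tilde C$ there is a local homomorphism $\cO^h_{X,f(y)}\to\cO^h_{\tilde C,y}$.
Hence $f^*\alpha$ is unramified at $y$, and its value is the restriction of
$\alpha(f(y))$. Thus $f^*\alpha\in\Br(\tilde C)$, and
\begin{equation}\label{rec}
\ev_\alpha(f_*\Div(h))=\ev_{f^*\alpha}(\Div(h))=0\quad\text{for all }h\in K(C)^\times.
\end{equation}

Now let $z\in Z_0(U)$ be rationally equivalent to zero on $X$. In the Gersten complex
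$$
K_2(K(X))\overset{d_2}{\lra}\bigoplus_{C}K(C)^\times\overset{d_1}{\lra}Z_0(X)
$$
write $z=d_1(w)$. Let $\cO$ be the semilocal ring of $X$ at the points of $\Sigma$ and
the generic points of $D$. The support of $z$ is disjoint from $\Sigma$, so $w$
restricts to a cycle in the Gersten complex of $\cO$. That complex is exact
(\cite{Q} \S 7, Theorem 5.11). After subtracting an element of the image of $d_2$ from
$w$, we may therefore assume that the curves occurring in $w$ avoid $\Sigma$ and are
not components of $D$. Then $\ev_\alpha(z)=0$ by \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defect}]
By \eqref{loc} and Lemma \ref{split} the sequence
$$
0\lra\Br(X)\lra B(U)\overset{\partial}{\lra}H^1(D^\circ)^\perp\lra0
$$
is exact. The map $\ev:B(U)\to\CH_0(X)^*$ has kernel $\Br(U)^\perp$, and its
restriction to $\Br(X)$ has kernel $\Br(X)^\perp=\Br(\cX)$. For $\alpha\in B(U)$ define
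$\theta(\partial\alpha)$ to be the class of $\ev_\alpha$ in $N(X)$. This class is zero
if and only if $\alpha\in\Br(X)+\Br(U)^\perp$. The theorem follows.
\end{proof}

\subsection{Conditions (A) and (B)}\label{condsect}
For the rest of this section $\cX$ and $Y$ are as in \S \ref{modelsect}. Put
$Y_{ij}=Y_i\cap Y_j$ for $i<j$. The connected components of the $Y_{ij}$ are called
the double curves. Let $\cD$ be the closure of $D$ in $\cX$, and put
$D_0=\cD\cap Y$ and $\cU=\cX-\cD$. We introduce two conditions.
\begin{description}
\item[(A)] Each $Y_i$ satisfies the Tate conjecture, that is, $\Br(Y_i)[l^\infty]$ is
finite for all $l\ne p$.
\item[(B)] $\cD$ satisfies {\bf (B-1)} and {\bf (B-2)}.
\item[(B-1)] $\cD$ is regular and $\cD\cup Y$ is a simple normal crossing divisor.
\item[(B-2)] $\cD$ meets every double curve.
\end{description}

\begin{rem}\label{exist}
By the Bertini theorem of Jannsen and Saito \cite{JS}, some hypersurface section of
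$\cX$ satisfies {\bf (B-1)}. It is ample, so it also satisfies {\bf (B-2)}. Condition
{\bf (A)} holds for example when $H^2(X,\cO_X)=0$ (\cite{EW}, cf. \cite{KR} \S 1.5).
\end{rem}

Assume {\bf (B-1)}. Then $D$ is smooth, and we take $D^\circ=D$. The curves
$D_0\cap Y_i$ are smooth. The divisor $\cD$ meets the double curves transversally and
avoids the triple points of $Y$. Let $\Gamma$ be the dual graph of $D_0$. Its vertices
are the connected components of the $D_0\cap Y_i$. Its edges are the closed points
$e\in D_0\cap Y_{ij}$, oriented from $i$ to $j$.

A smooth projective curve over a finite field has trivial Brauer group, so
$H^2(Y_{ij},\Lambda)=\Pic(Y_{ij})\ot\qzl$. We put
$$
M_l=\Coker\Bigl(\bigoplus_iH^2(Y_i,\Lambda)\lra\bigoplus_{i<j}\Pic(Y_{ij})\ot\qzl\Bigr),
$$
where the map is the difference of the restrictions. Let
$\cl(\cD)\in H^2_\cD(\cX,\Z_l(1))$ be the class of $\cD$. The cup product with it
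defines the Gysin map
$$
\kappa:H^1(\cD,\qzl)\lra H^3_\cD(\cX,\Lambda)\lra H^3(\cX,\Lambda).
$$

\begin{lem}\label{nodes}
Assume {\bf (B-1)}.
\begin{enumerate}
\item[(1)] The group of split classes in $H^1(\cD,\qzl)$ is $H^1(\Gamma,\qzl)$.
\item[(2)] The kernel of $H^3(\cX,\Lambda)\to\bigoplus_iH^3(Y_i,\Lambda)$ is $M_l$.
\item[(3)] The map $\kappa$ sends $H^1(\Gamma,\qzl)$ into $M_l$. Up to sign, it sends
the class of a cochain $(a_e)_e$ to $\sum_e[e]\ot a_e$.
\item[(4)] If {\bf (B-2)} holds, then $\kappa:H^1(\Gamma,\qzl)\to M_l$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
By proper base change we have $H^1(\cD,\qzl)=H^1(D_0,\qzl)$ and
$H^3(\cX,\Lambda)=H^3(Y,\Lambda)$. The Mayer--Vietoris resolution on $Y$ breaks into
two exact sequences of sheaves,
\begin{gather}
0\lra\qzl\lra\bigoplus_i(\qzl)_{Y_i}\lra\cG\lra0,\label{mv1}\\
0\lra\cG\lra\bigoplus_{i<j}(\qzl)_{Y_{ij}}\lra
\bigoplus_{i<j<h}(\qzl)_{Y_i\cap Y_j\cap Y_h}\lra0.\label{mv2}
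\end{gather}

(1) Since $D_0$ avoids the triple points, $H^0(D_0,\cG)$ is the group of $1$-cochains
on $\Gamma$. Restricting \eqref{mv1} to $D_0$, we find that $H^1(\Gamma,\qzl)$ is the
kernel of
$$
H^1(D_0,\qzl)\lra\bigoplus_iH^1(D_0\cap Y_i,\qzl).
$$
The closed points of $\cD$ are the closed points of the curves $D_0\cap Y_i$. By
Chebotarev's theorem this kernel is therefore the group of split classes.

(2) For a finite field $\F$ of characteristic $p$ we have
$H^1(\F,\Lambda)=H^2(\F,\Lambda)=0$. Hence \eqref{mv2} gives
$$
H^2(Y,\cG(1))\cong\bigoplus_{i<j}\Pic(Y_{ij})\ot\qzl.
$$
The assertion now follows from the long exact sequence of \eqref{mv1}, twisted by $1$.

(3) Let $i:D_0\to Y$ be the inclusion. The pull-back of $\cl(\cD)$ to $Y$ is a
compatible system of morphisms $i_*\Z/l^m\to\mu_{l^m}[2]$ in the derived category.
Tensoring with a sheaf $\cF$ of $\Z/l^m$-modules gives maps
$H^s(D_0,\cF)\to H^{s+2}(Y,\cF(1))$. They are natural in $\cF$ and compatible with
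connecting homomorphisms. Apply this to the $\Z/l^m$-versions of \eqref{mv1} and
\eqref{mv2}, and pass to the limit. We obtain a diagram, commutative up to sign,
$$
\begin{CD}
H^0(D_0,\cG)@>>>H^1(D_0,\qzl)\\
@VVV@VV{\kappa}V\\
H^2(Y,\cG(1))@>>>H^3(Y,\Lambda).
\end{CD}
$$
By naturality for the first map of \eqref{mv2}, the left vertical arrow is the sum of
the Gysin maps of the divisors $D_0\cap Y_{ij}\subset Y_{ij}$. So it sends $(a_e)_e$ to
$\sum_e[e]\ot a_e$.

(4) For a double curve $C$ the group $\Pic(C)$ is finitely generated of rank one. Hence
$a\mapsto[e]\ot a$ maps $\qzl$ onto $\Pic(C)\ot\qzl$ for any closed point $e\in C$.
By {\bf (B-2)} each $C$ contains an edge of $\Gamma$.
\end{proof}

\subsection{The right kernel and the special fiber}
The next theorem shows that under {\bf (B-1)} the sequence \eqref{conj} becomes correct
if the Gysin map of $X$ is replaced by that of $\cX$.

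\begin{thm}\label{explicit}
Assume {\bf (B-1)}. For $l\ne p$ there is an exact sequence
$$
0\lra\Br(\cX)[l^\infty]\lra\Br(U)^\perp[l^\infty]\overset{\partial}{\lra}
H^1(\Gamma,\qzl)\overset{\kappa}{\lra}M_l.
$$
The last map is surjective if {\bf (B-2)} holds.
\end{thm}
\begin{proof}
We first recall why $\Br(U)^\perp[l^\infty]\subset\Br(\cU)$, following \cite{CTS}. Let
$\alpha\in\Br(U)^\perp[l^\infty]$, and let $\rho$ be its residue along $Y_i$. Let
$y\in Y_i$ be a closed point outside $\cD$ and the other components of $Y$. A regular
one-dimensional germ through $y$, transversal to $Y_i$, defines a closed point $x\in U$
with $\inv\,\alpha(x)=\pm\rho(\mathrm{Frob}_y)$. Thus $\rho=0$ by Chebotarev's theorem,
and $\alpha\in\Br(\cU)$ by purity.

Absolute purity also gives an exact sequence
$$
0\lra\Br(\cX)[l^\infty]\lra\Br(\cU)[l^\infty]\overset{\partial}{\lra}H^1(\cD,\qzl)
\overset{\kappa}{\lra}H^3(\cX,\Lambda).
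$$
By Lemma \ref{nodes} it remains to show that a class $\alpha\in\Br(\cU)[l^\infty]$
lies in $\Br(U)^\perp$ if and only if $\psi=\partial\alpha$ is split on $\cD$.

Suppose $\alpha\in\Br(U)^\perp$. Then $\psi|_D$ is split by Lemma \ref{split}. Let
$y\in\cD$ be a closed point. Choose a regular parameter of $\cO_{\cD,y}$ which
vanishes on no component of $D_0$. Its zero locus defines a closed point $x\in D$ which
specializes to $y$, and the local field $K(x)$ has the same residue field as $y$. Since
$\psi(x)=0$, we get $\psi(y)=0$.

Conversely, suppose that $\psi$ is split. Let $x\in U$ be a closed point with
specialization $y\in Y$, and put $A=\cO^h_{\cX,y}$. The scheme $\cD\times_\cX\Spec A$
is empty or henselian local with closed point $y$, so $\psi$ vanishes on it. Hence the
pull-back of $\alpha$ to $\cU\times_\cX\Spec A$ comes from $\Br(A)$, which is zero. The
point $x$ factors through this scheme, so $\alpha(x)=0$.
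\end{proof}

\subsection{Duality for the Chow group of $0$-cycles}

\begin{thm}\label{duality}
Assume {\bf (A)} and {\bf (B)}. For $l\ne p$ the evaluation induces an isomorphism
$$
B(U)[l^\infty]/\Br(U)^\perp[l^\infty]\overset{\sim}{\lra}\CH_0(X)^*[l^\infty].
$$
Consequently $\theta$ is surjective on prime-to-$p$ torsion, both for $U$ and for the
complement of any curve containing $D$.
\end{thm}
\begin{proof}
Only the surjectivity needs a proof. Let $\chi$ be a character of $\CH_0(X)$ whose order
is a power of $l$. We view it as a character of $\CH^2(\cX)$ which vanishes on all
curves in $Y$. By Proposition \ref{ss} it is given by a class
$\gamma\in H^3_Y(\cX,\Lambda)$. Let $\xi$ be the image of $\gamma$ in $H^3(\cX,\Lambda)$.

We claim that $\xi|_{Y_i}=0$ for all $i$. By Poincar\'e duality over a finite field,
$H^3(Y_i,\Lambda)$ is dual to $H^2(Y_i,\Z_l(1))$. By {\bf (A)} and the Kummer sequence,
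the latter group is $\Pic(Y_i)\ot\Z_l$. Let $g:Z\to Y_i$ be the normalization of an
integral curve. The pairing of its class with $\xi|_{Y_i}$ is
$\tr_Z(g^*\gamma)=\chi([Z])=0$. This proves the claim.

By Lemma \ref{nodes} there is now a split class $\psi\in H^1(\cD,\qzl)$ with
$\kappa(\psi)=\xi$. Consider the localization sequence
$$
H^2(U,\Lambda)\overset{\delta}{\lra}H^3_{Y\cup\cD}(\cX,\Lambda)\lra H^3(\cX,\Lambda).
$$
The class $\gamma-\psi\cup\cl(\cD)$ maps to zero on the right. Hence it equals
$\delta(a)$ for some $a\in H^2(U,\Lambda)$. Let $\alpha\in\Br(U)[l^\infty]$ be the image
of $a$.

Let $x\in U$ be a closed point, $L=K(x)$, and $g:Z=\Spec\cO_L\to\cX$ the extension of
$x$. The inverse image of $Y\cup\cD$ is the closed point of $Z$. By functoriality of
$\delta$ we have
$$
\inv_L\alpha(x)=\tr_Z(g^*\gamma)-\tr_Z\bigl(g^*(\psi\cup\cl(\cD))\bigr).
$$
The first term is $\chi(x)$. The morphism $g$ factors through $\Spec A$, where $A$ is
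the henselization of $\cX$ at the specialization of $x$. As $\psi$ is split, it vanishes
on $\cD\times_\cX\Spec A$. So the second term is zero. Thus $\ev_\alpha=\chi$ on $Z_0(U)$,
and in particular $\alpha\in B(U)$.

The last assertion follows from Theorem \ref{defect}, since $B(U)\subset B(U')$ for
$U'\subset U$.
\end{proof}

In particular, under {\bf (A)} and {\bf (B)}, a $0$-cycle on $U$ which is orthogonal to
$\Br(U)$ is divisible in $\CH_0(X)$ by every integer prime to $p$. Theorems \ref{defect}
and \ref{duality}, together with Remark \ref{exist}, prove Theorem \ref{intro2}.

\begin{cor}\label{criterion}
Take the maps in \eqref{conj} to be the inclusion and the residue. Consider the following
statements.
\begin{enumerate}
\item[(1)] The map \eqref{left} is injective for all $l\ne p$.
\item[(2)] The sequence \eqref{conj} is exact for every curve $D\subset X$.
\item[(3)] The sequence \eqref{conj} is exact for one curve $D$ satisfying {\bf (B)}.
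\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$, and the three are equivalent under {\bf (A)}.
If $\cX$ is smooth over $R$, then all three hold, without assuming {\bf (A)}.
\end{cor}
\begin{proof}
Statement (1) means that $N(X)\{p'\}=0$. By Theorem \ref{defect}, the sequence
\eqref{conj} is exact if and only if $\theta$ vanishes on prime-to-$p$ torsion. With
Remark \ref{exist} this gives $(1)\Rightarrow(2)\Rightarrow(3)$. Theorem \ref{duality}
gives $(3)\Rightarrow(1)$ under {\bf (A)}.

For smooth $\cX$, statement (1) is a known consequence of \cite{SS1}. Indeed, one has
$H^3_Y(\cX,\Lambda)\cong H^1(Y,\qzl)\cong H^1(\cX,\qzl)$. The map from this group to
$H^3(\cX,\Lambda)$ is the cup product with the class of the principal divisor $Y$, which
is zero. So every class $\gamma$ of Proposition \ref{ss} comes from $H^2(X,\Lambda)$.
\end{proof}

\section{Construction of the counterexample}\label{exsect}
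\subsection{Setting}
Fix $q\in K^\times$ with $|q|<1$, and let $E=E_q$ be the Tate curve. For every finite
extension $L/K$ we have $E(L)=L^\times/q^\Z$. There are exact sequences of Galois modules
\begin{equation}\label{tate}
0\lra\mu_n\lra E[n]\lra\Z/n\lra0.
\end{equation}
For $u\in L^\times$, the Kummer class of the point $u\bmod q^\Z$ in $H^1(L,E[n])$ is the
image of the Kummer class of $u$ in $H^1(L,\mu_n)$.

Let $\beta$ be the nonzero element of $H^2(K,\mu_2)=\Br(K)[2]$, and let $Q$ be the
associated conic. It has no $K$-rational point, and it becomes ${\mathbb P}^1$ over every
quadratic extension of $K$. Let $c\in Q$ be a closed point of degree $2$ and put
$V=Q-\{c\}$. The group $\Pic(Q)$ is infinite cyclic with generator $[c]$. Hence
\begin{equation}\label{V}
\cO(V)^\times=K^\times,\qquad\Pic(V)=0.
\end{equation}
We put
$$
X=E\times Q,\qquad D=D^\circ=E\times\{c\},\qquad U=E\times V.
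$$

\begin{thm}[Theorem \ref{intro1}]\label{example}
We have $\Br(U)^\perp=0$, and $H^1(D)^\perp$ contains an element of order $2$. Hence for
odd $p$ there is no exact sequence of the form \eqref{conj}, whatever the model $\cX$ and
the maps may be.
\end{thm}

The two assertions are Propositions \ref{nonzero} and \ref{zero} below. They also hold
for $p=2$, but the $2$-torsion then lies outside the scope of the conjecture.

\subsection{A nonzero element of $H^1(D)^\perp$}
Let $\psi\in H^1(E,\Z/2)$ be the class of the \'etale double covering $E_{q^2}\to E_q$
induced by the identity of the multiplicative group.

\begin{prop}\label{nonzero}
The pull-back $\psi_D$ of $\psi$ to $D$ is a nonzero element of $H^1(D)^\perp$.
\end{prop}
\begin{proof}
The covering is geometrically connected, so $\psi_D\ne0$. The map
$L^\times/q^{2\Z}\to L^\times/q^\Z$ is surjective for every $L$, so $\psi$ and $\psi_D$
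are split. It remains to show that $\iota_*\psi_D=0$ in $H^3(X,\Q/\Z(1))$.

The kernel of $H^2(Q,\mu_2)\to\Br(Q)$ is $\Pic(Q)/2=\{0,\cl(c)\}$. The pull-back of
$\beta$ lies in this kernel. It is nonzero by the Hochschild--Serre spectral sequence,
because $H^1(Q_{\overline K},\mu_2)=0$. Thus it equals $\cl(c)$. By the projection
formula,
$$
\iota_*\psi_D=\mathrm{pr}_1^*\psi\cup\mathrm{pr}_2^*\cl(c)
=\mathrm{pr}_1^*(\psi\cup\beta)\quad\text{in }H^3(X,\mu_2).
$$

The class $\beta$ comes from $H^2(K,\mu_2)$. So $\psi\cup\beta$ lies in the second step
$F^2$ of the Hochschild--Serre filtration, and so does its image in $H^3(E,\Q/\Z(1))$.
Since $K$ has cohomological dimension $2$, the group $F^2H^3(E,\Q/\Z(1))$ is a
subquotient of
$$
H^2(K,H^1(E_{\overline K},\Q/\Z(1)))=H^2(K,E_\tors).
$$
By Tate duality this group is dual to $\varprojlim_nE(K)[n]$, which is zero because
$E(K)_\tors$ is finite. This completes the proof.
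\end{proof}

\subsection{Vanishing of $\Br(U)^\perp$}

\begin{lem}\label{conic}
We have $\Br(V)^\perp=0$, and every split class in $H^1(V,\Z/n)$ is zero.
\end{lem}
\begin{proof}
A class in $\Br(V)^\perp$ has trivial residue at $c$, by Lemma \ref{curve} (1) applied
over $K(c)$. Hence it lies in $\Br(Q)$. It vanishes on $\CH_0(Q)$ by the moving lemma,
so it is zero by Lichtenbaum's theorem.

A split class on $V$ extends to $Q$ by Lemma \ref{curve} (2). As $Q_{\overline K}$ is
simply connected, the class comes from some $\eta\in H^1(K,\Z/n)$. The curve $V$ has points
over every quadratic extension of $K$. So the cyclic extension defined by $\eta$ is
contained in all of them. There is more than one quadratic extension, hence $\eta=0$.
\end{proof}

\begin{prop}\label{zero}
$\Br(U)^\perp=0$.
\end{prop}
\begin{proof}
Let $S$ be $V$ or a closed point of $V$. For the projection $\pi:E\times S\to S$ we have
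$R^1\pi_*{\mathbb G}_m=E\oplus\Z$ and $R^2\pi_*{\mathbb G}_m=0$ (\cite{G} \S 3). Also
$H^1(S,\Z)=0$. The Leray spectral sequence and the zero section therefore give a
decomposition
$$
\Br(E\times S)=\Br(S)\oplus H^1(S,E),
$$
which is compatible with restriction to closed points.

Let $\alpha=(\alpha_0,t)\in\Br(U)^\perp$. The class $\alpha_0$ is the restriction of
$\alpha$ to $\{0\}\times V$, so it is zero by Lemma \ref{conic}. Choose $n\ge1$ with
$nt=0$, and lift $t$ to $\tau\in H^1(V,E[n])$. Let $\bar\tau\in H^1(V,\Z/n)$ be the image
of $\tau$ under \eqref{tate}.

Let $y\in V$ be a closed point and $L=K(y)$. The restriction of $\alpha$ to
$E\times\{y\}$ is zero by Lichtenbaum's theorem, so $t(y)=0$ in $H^1(L,E)$. Therefore
$\tau(y)$ is the Kummer class of a point of $E(L)=L^\times/q^\Z$. Such a class comes from
$H^1(L,\mu_n)$, which gives $\bar\tau(y)=0$. Thus $\bar\tau$ is split, and $\bar\tau=0$
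by Lemma \ref{conic}.

It follows that $\tau$ comes from $H^1(V,\mu_n)$. By \eqref{V} this group is
$K^\times/K^{\times n}$. Hence $\tau$ is the pull-back of the Kummer class of a point of
$E(K)$, and its image $t$ in $H^1(V,E)$ is zero. So $\alpha=0$.
\end{proof}

\begin{rem}
By Theorem \ref{defect}, $\theta(\psi_D)$ is a nonzero element of $N(E\times Q)$. Thus
any class in $\Br(U)$ with residue $\psi_D$ defines a character of $\CH_0(E\times Q)$
which is not given by an unramified Brauer class. That conic fibrations can carry
characters of this kind was first shown by Parimala and Suresh \cite{PS}.
\end{rem}

\end{document}
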